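# An elementary proof of prescribed virtual torsion in hyperbolic graphs of free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ascari and Fruchter proved that a hyperbolic graph of free groups with cyclic edge groups is either a free product of free and surface groups, or has every finite abelian group as a direct summand of the abelianization of some finite-index subgroup. We give a short, self-contained proof based on finite covers of graphs and counting.

## 1. Introduction

A *surface group* is the fundamental group of a closed surface, orientable or not, with $\chi\le 0$.

**Theorem** (Ascari–Fruchter [AF, Theorem A]). *Let $G$ be a hyperbolic group that splits as a graph of free groups with cyclic edge groups and is not a free product of free and surface groups. For every finite abelian group $M$ there is a finite-index subgroup $H\le G$ such that $M$ is a direct summand of $H^{\mathrm{ab}}$.*

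**Previous work.** Sun [Su] proved the analogous statement for closed hyperbolic 3-manifolds, and Chu and Groves [CG] extended it to a wider class of 3-manifolds. The only proof of the Theorem that I know of is the original one. Later papers apply the Theorem [Fr] or approach its profinite consequences by other means [JSZ].

The proof in [AF] puts a JSJ decomposition into a normal form, and then treats branching cyclic vertices and rigid vertices separately. It builds branched surfaces using Wilton's theorems on rigid pairs [W1] and essential surfaces [W2], together with Calegari's rationality theorem [Ca]. It reaches a finite-index subgroup through virtual retractions, which it obtains from cubulation, virtual specialness and local quasiconvexity.

**What is new.** The statement is due to Ascari and Fruchter; the proof below is new. It uses none of the results just listed, builds no surfaces, and has no division into cases. Beyond textbook material it needs one consequence of Wise's separability theorem [Wi], Lemma 3, and we reprove that in Section 5.

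We model $G$ by a graph with annuli attached. For a finite cover $Y$, the group $H^2(Y;\mathbb Z)$ has one generator per annulus and one relation per edge, and it has the same torsion as $H_1(Y;\mathbb Z)$. There are three steps.

1. Whitehead moves give a model with well-connected links and an edge that is met at least three times.
2. A counting argument gives many 2-cycles *with coefficients in $M$* in finite covers. Each one is a homomorphism $H^2(Y;\mathbb Z)\to M$. These cycles replace both the surfaces and the retractions of [AF].
3. Cyclic covers let us force chosen annuli to be equal in $H^2(Y;\mathbb Z)$. The relation at the edge from step 1 becomes Pexider's functional equation $f_1(x)+f_2(y)+f_3(-x-y)=\text{const}$, which yields a section $M\to H^2(Y;\mathbb Z)$.

**Borrowed ideas.** Using branching to encode linear equations is the idea of [AF]. Step 1 is a known form of Whitehead's cut-vertex argument [Wh]; compare [W2, Kr]. Passing to covers with embedded attaching loops follows Wise [Wi]. The counting arguments are in the spirit of Leighton's theorem [Le] and Woodhouse's proof of it [Wo].

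Fix $G$ and $M$ from now on.

## 2. Tubular complexes

Graphs are finite, have oriented edges, and may be disconnected. A *loop* in a graph $\Gamma$ is a combinatorial immersion of an oriented, subdivided circle.

A *tubular complex* $X$ is built from a graph $\Gamma$ and a finite family $L$ of loops, partitioned into pairs $\{c,\bar c\}$. For each pair we attach an annulus that realises a free homotopy from $c$ to $\bar c$. Distinct members of $L$ may coincide as maps.

Since $G$ is finitely generated, its splitting may be taken finite, with finitely generated vertex groups. Hence $G$ is the fundamental group of a connected tubular complex. Trivial edge groups simply become edges of $\Gamma$.

Let $\Gamma'\to\Gamma$ be a finite cover. The *elevations* of a loop $c\colon S\to\Gamma$ are the components of $S\times_\Gamma\Gamma'$, viewed as loops in $\Gamma'$. Each has a *degree* over $S$. Suppose that, for every pair $\{c,\bar c\}$, we match the elevations of $c$ bijectively with those of $\bar c$, preserving degrees. Joining matched elevations by annuli then gives a finite cover of $X$.

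Each loop is a power of a *root*, a loop that is not a proper power. We identify roots that differ by rotation or reversal, so the root of a loop is unique. For $b,c\in L$ write
$$c\to b\quad\text{if } b\neq\bar c \text{ and } b \text{ has the same root as } \bar c .$$

**Lemma 1.** *If $X$ is connected and $\pi_1X$ embeds in a hyperbolic group, then the relation $\to$ has no directed cycle.*

*Proof.* Suppose $c_1\to\dots\to c_n\to c_1$. Let $t$ be a closed path that crosses the annulus from $c_1$ to $\bar c_1$, follows the common root to the basepoint of $c_2$, crosses to $\bar c_2$, and so on. Then $t^{-1}c_1^kt=c_1^l$ for some $k,l\ne0$. The element $c_1$ has infinite order, since vertex groups inject. Infinite cyclic subgroups of hyperbolic groups are undistorted, so $|k|=|l|$, and $t^2$ commutes with $c_1^k$.

Collapse each component of $\Gamma$ to a point and each annulus to an edge. The resulting homomorphism to a free group kills $c_1$. It does not kill $t$, because the condition $c_{i+1}\ne\bar c_i$ excludes backtracking. So $\langle c_1^k,t^2\rangle\cong\mathbb Z^2$, which a hyperbolic group cannot contain. (Both facts about hyperbolic groups are in [BH, III.Γ.3.10].) ∎

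Consider the circles that parametrise the loops in $L$. A *strand* over an edge $e$ of $\Gamma$ is an edge of one of these circles that maps to $e$. It has a sign, according to orientation. Let $n(e)$ be the number of strands over $e$. A *corner* at a vertex $v$ is a vertex of one of these circles that maps to $v$.

The *Whitehead graph* $W_v$ has one vertex for each half-edge at $v$. It has one oriented edge for each corner at $v$, running from the arriving half-edge to the departing one. Thus $W_v$ is the link of $v$ in $X$. If $h$ is a half-edge of $e$ at $v$, the edges of $W_v$ at $h$ correspond bijectively to the strands over $e$.

**Lemma 2.** *Some free factor of $G$ is the fundamental group of a connected tubular complex in which*

* *$n(e)\ge2$ for every edge, and $n(e)\ge3$ for some edge;*
* *$W_v-h$ is connected for every vertex $v$ and every half-edge $h$ at $v$.*

*Proof.* Call a connected tubular complex *admissible* if its fundamental group is a free factor of $G$ and is not a free product of free and surface groups. Choose an admissible $X$ that lexicographically minimises the complexity
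$$\Big(\sum_e n(e)^2,\ \sum_v \operatorname{valence}(v)^2\Big).$$

Then $X$ is not homotopy equivalent to a tubular complex $X'$ of smaller complexity with an arc attached, for some component of $X'$ would be admissible. This rules out three situations:

* $n(e)=0$, where we could delete $e$;
* $n(e)=1$, where we could collapse the annulus from its free edge $e$, leaving an arc;
* $W_v$ disconnected, where we could split $v$ into two vertices.

Suppose that $W_v-h$ is disconnected, where $h$ is a half-edge of $e$. Write $W_v=W_1\cup W_2$, where $W_1\cap W_2=\{h\}$ and each $W_i$ has an edge at $h$. Split $v$ into vertices $v_1,v_2$, giving $v_i$ the half-edges in $W_i-h$. Replace $e$ by edges $e_1,e_2$ that join $v_1,v_2$ to the vertex now carrying the other half-edge of $e$.

The loops lift to the new graph: a strand over $e$ goes to $e_i$ when its corner at $h$ lies in $W_i$. Folding $e_1$ with $e_2$ is a homotopy equivalence back to $\Gamma$, so the new complex is admissible. But $n(e)=n(e_1)+n(e_2)$ with both terms positive, which contradicts minimality.

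Finally, suppose that $n(e)=2$ for all $e$. Since $X$ is not a point, every $W_v$ is a circle. Then $X$ is a closed surface with $\chi(X)=\chi(\Gamma)\le0$, so it is not admissible. ∎

## 3. A cover with many balanced weightings

Let $\langle c,e\rangle$ be the sum of the signs of the strands of $c$ over $e$. A *weighting* is a function $w\colon L\to M$. It is *balanced* if, at every edge $e$,
$$\sum_{c\in L}\langle c,e\rangle\, w(c)=0. \tag{1}$$
No relation between $w(c)$ and $w(\bar c)$ is required. A balanced weighting pulls back to a balanced weighting on any finite cover of $\Gamma$: give each elevation of $c$ the weight $w(c)$.

A cover $\Gamma'\to\Gamma$ *trivialises* a cover $\hat\Gamma\to\Gamma$ if the pullback of $\hat\Gamma$ to each component $\Delta$ of $\Gamma'$ is a trivial cover. Equivalently, $\Delta\to\Gamma$ lifts to $\hat\Gamma$, and the lift can be chosen to send a given point to any point of the appropriate fibre.

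We use M. Hall's theorem in the following form, due to Stallings [St].

> **(H)** Every loop $c$ has an embedded elevation in some finite cover $\hat\Gamma$. If $\Gamma'$ trivialises this cover, then all elevations of $c$ to $\Gamma'$ are embedded.

For the first assertion, add vertices to the circle of $c$ until all vertex fibres have the same size. Then extend the partial bijection given by each edge of $\Gamma$ to a bijection. For the second, a suitable lift $\Delta\to\hat\Gamma$ exhibits any given elevation as an elevation of the embedded one.

**Lemma 3** (Wise). *Let $X$ be a connected tubular complex whose fundamental group embeds in a hyperbolic group. For every finite cover $\hat\Gamma\to\Gamma$ there is a connected finite cover of $X$ whose graph trivialises $\hat\Gamma$.*

Wise [Wi, Theorem 5.1] proves that a finite graph of finitely generated free groups with cyclic edge groups is subgroup separable, unless $g^k$ is conjugate to $g^l$ for some $g\neq1$ and $|k|\ne|l|$. Lemma 3 follows by applying this to the kernels of the actions of the vertex groups on the fibres of $\hat\Gamma$. Section 5 gives a direct proof.

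**Proposition 4.** *The complex of Lemma 2 has a connected finite cover with the following properties.*

1. *Every loop is embedded.*
2. *Every edge is crossed by at least two loops, and some edge by at least three.*
3. *For every edge $e$, any assignment of weights to the loops crossing $e$ that satisfies equation (1) at $e$ extends to a balanced weighting.*

*Proof.* Work first in the complex of Lemma 2. Let $A_e$ be the finite group of labellings of the strands over $e$ by elements of $M$ with signed sum zero. Let $A_v$ be the finite group of 1-cycles of $W_v$ with coefficients in $M$. Its elements label the corners at $v$.

For a half-edge $h$ of $e$ at $v$, restriction to the edges at $h$ is a homomorphism $A_v\to A_e$. This homomorphism is onto. Indeed, view an element of $A_e$ as a chain on the edges at $h$. Its boundary is supported in the connected graph $W_v-h$ and has coefficient sum zero. So it can be cancelled by a chain in $W_v-h$.

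Put $\Omega=\prod_vA_v$. An edge $e$ from $v$ to $v'$ gives two surjective homomorphisms $\rho,\rho'\colon\Omega\to A_e$, one for each end. All their fibres have the same size, so there is a permutation $\sigma_e$ of $\Omega$ with $\rho'\sigma_e=\rho$. Form the cover of $\Gamma$ with vertices $(v,\omega)$, $\omega\in\Omega$, in which the lifts of $e$ run from $(v,\omega)$ to $(v',\sigma_e\omega)$.

Label the corners at $(v,\omega)$ using the coordinate $\omega_v\in A_v$. By the choice of $\sigma_e$, the corners at the two ends of each strand have the same label. The labels are therefore constant along each elevation, and they define a balanced weighting $\hat w$. Every element of $A_e$ is realised by $\hat w$ over some lift of $e$.

Let $\hat\Gamma$ be the disjoint union of this cover and the covers given by (H) for all $c\in L$, and apply Lemma 3. Property 1 follows from (H), and property 2 then follows from Lemma 2.

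For property 3, let $e'$ be an edge over $e$, lying in a component $\Delta$ of the new graph. The prescribed weights form an element of $A_e$. Choose a lift $\Delta\to\hat\Gamma$ that sends $e'$ to an edge where $\hat w$ realises this element. Pull back $\hat w$ to $\Delta$, and use weight zero on the other components. ∎

## 4. Proof of the Theorem

We need one more fact about graphs.

**Lemma 5.** *Let $\mathcal C$ be a set of embedded circles in a graph $\Gamma$, and let $p\ge|\mathcal C|$ be prime. For each $C\in\mathcal C$ there is a $p$-fold cover $\Gamma_C\to\Gamma$ in which $C$ has $p$ disjoint lifts and every other member of $\mathcal C$ has connected preimage.*

*Proof.* Choose a 1-cochain with values in $\mathbb Z/p$ that is zero on the edges of $C$ and uniformly random elsewhere. Each other circle has an edge outside $C$, so the cochain evaluates to zero on it with probability $1/p$. Since $(|\mathcal C|-1)/p<1$, some choice is nonzero on all of them. Take the associated cyclic cover. ∎

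For the rest of this section, $X$, $\Gamma$ and $L$ refer to the cover given by Proposition 4. Let $\mathcal C$ be the set of images of its loops, and let $Z$ be the finite group of its balanced weightings. Fix a prime $p\ge\max(|\mathcal C|,|M|^2)$ and covers $\Gamma_C$ as in Lemma 5.

A *block* is a copy of $\Gamma$ or of some $\Gamma_C$, with its elevations weighted by the pullback of some $w\in Z$. An *assembly* is a finite disjoint union of blocks in which some disjoint pairs of loops have been joined by annuli. Two loops may be joined only if they are elevations of $c$ and $\bar c$, for some $c\in L$, with equal degrees and opposite weights. Loops that have not been joined are *free*.

**Lemma 6** (Completing). *Every assembly can be enlarged to one with no free loops, which is then a finite cover of $X$.*

*Proof.* Add blocks until each type, $(\Gamma,w)$ or $(\Gamma_C,w)$, occurs the same number of times.

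In $\Gamma\sqcup\bigsqcup_C\Gamma_C$, every $c\in L$ has $p+1$ elevations of degree $1$ and $|\mathcal C|-1$ elevations of degree $p$. By properties 2 and 3, the homomorphism $Z\to M$, $w\mapsto w(c)$, is onto, so it takes each value $|Z|/|M|$ times. Hence the number of elevations of $c$ of degree $d$ and weight $m$ depends on neither $c$ nor $m$.

In particular, it equals the number of elevations of $\bar c$ of degree $d$ and weight $-m$. The existing annuli use equally many loops of these two kinds, so the remaining ones can be matched. ∎

For an assembly $P$, let $U(P)$ be the abelian group with one generator $[a]$ for each loop $a$ of $P$, subject to the relations
$$\sum_a\langle a,e\rangle[a]=0\ \text{ for each edge } e \text{ of a block},\qquad [a]+[a']=0\ \text{ for each joined pair.}$$
Equalities in $U(P)$ persist when $P$ is enlarged. The weights satisfy these relations, so they define a homomorphism
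$$z\colon U(P)\to M .$$
If $P$ has no free loops, then $U(P)=H^2(P;\mathbb Z)$. To see this, cut each annulus along one new edge. It becomes a 2-cell with cellular boundary $a-a'$, and the presentation above is that of the cokernel of the coboundary map.

Call loops of $P$ *tied* if they lie in one component of $P$ and have the same class in $U(P)$.

**Lemma 7** (Tying). *Let $c\in L$. Let $a_1,\dots,a_n$, with $n\le p$, be distinct free degree-one elevations of $c$ in an assembly, all of the same weight $m$. The assembly can be enlarged so that $a_1,\dots,a_n$ are tied and its other free loops remain free.*

*Proof.* By Lemma 1 and induction, we may assume the statement for every $b$ with $c\to b$.

Let $C$ be the image of $\bar c$. Add a block $(\Gamma_C,w)$ with $w(\bar c)=-m$. Choose an edge $e$ of $C$ and distinct lifts $e^1,\dots,e^n$ of it in the new block. For each loop $b$ crossing $e$, let $b^j$ be its elevation through $e^j$. The loops $\bar c^1,\dots,\bar c^n$ are distinct and have degree one. Join $a_j$ to $\bar c^j$.

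For each other loop $b$ crossing $e$, we can arrange that $b^1,\dots,b^n$ are tied:

* If the image of $b$ is not $C$, they are all the same loop.
* If the image of $b$ is $C$, then $c\to b$, and they are distinct free degree-one elevations of weight $w(b)$. Tie them by induction.

The relation at $e^j$ reads
$$\langle\bar c,e\rangle\,[\bar c^j]=-\sum_{b\ne\bar c}\langle b,e\rangle\,[b^j],$$
where $\langle\bar c,e\rangle=\pm1$ and the right side is now independent of $j$. So $[a_j]=-[\bar c^j]$ is independent of $j$. By property 2, some $b\neq\bar c$ crosses $e$. Hence the edges $e^j$, and with them the loops $a_j$, lie in one component. ∎

**Proof of the Theorem.** Choose an edge $e$ of $\Gamma$ crossed by exactly the loops $c_1,\dots,c_k$, with $k\ge3$. Put $\varepsilon_i=\langle c_i,e\rangle=\pm1$. For each $(x,y)\in M^2$, property 3 gives a block $(\Gamma,w_{x,y})$ with
$$\big(\varepsilon_1w_{x,y}(c_1),\dots,\varepsilon_kw_{x,y}(c_k)\big)=(x,\ y,\ -x-y,\ 0,\dots,0).$$

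Start from the disjoint union of these $|M|^2$ blocks. For each $i$ and each weight, use Lemma 7 to tie the copies of $c_i$ in these blocks that have that weight. Then use Lemma 6 to complete the assembly to a finite cover $P$ of $X$.

The copies of $e$ in the blocks $(x,y)$ and $(x',y')$ lie in the same component of $P$ whenever $x=x'$ or $y=y'$. So they all lie in one component $Y$. We work in the direct summand $H^2(Y;\mathbb Z)$ of $U(P)$.

Let $f_i(m)$ be the common value of $\varepsilon_i[a]$ as $a$ ranges over the tied copies of $c_i$ of weight $\varepsilon_im$. Then $z(f_i(m))=m$. The relation at the copy of $e$ in block $(x,y)$ is
$$f_1(x)+f_2(y)+f_3(-x-y)+\sum_{i>3}f_i(0)=0 .$$
Subtracting this from the relation for the block $(x+y,0)$ gives
$$f_1(x+y)-f_1(x)=f_2(y)-f_2(0).$$
The right side does not depend on $x$, so the left side equals $f_1(y)-f_1(0)$. Therefore
$$s\colon M\to H^2(Y;\mathbb Z),\qquad s(x)=f_1(x)-f_1(0),$$
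is a homomorphism, and $z\circ s=\mathrm{id}_M$.

Thus $M$ is a direct summand of the torsion subgroup of $H^2(Y;\mathbb Z)$. By universal coefficients, that subgroup is isomorphic to the torsion subgroup of $H_1(Y;\mathbb Z)$. So $M$ is a direct summand of $(\pi_1Y)^{\mathrm{ab}}$.

Finally, $\pi_1Y$ has finite index in a free factor $G_0$ of $G$. Its preimage $H$ under the retraction $G\to G_0$ has finite index in $G$ and retracts onto $\pi_1Y$. Hence $M$ is a direct summand of $H^{\mathrm{ab}}$. ∎

**Remark.** Theorem 5.1 of [AF] restates the Theorem with an extra clause: the summand is the image of the torsion of $H_1(B)\cong M\oplus\mathbb Z^r$ under a map from a connected branched surface $B$. This follows formally.

Write the summand as $\bigoplus_{i=1}^n\mathbb Z/r_i$, with generators represented by $h_i\in H$. Take circles $C_1,\dots,C_n$ and $n+2$ connected oriented surfaces. The $i$-th surface has $r_i$ boundary components, all glued to $C_i$. Each of the last two has $r_i$ boundary components glued to $C_i$ for every $i$. All gluings are orientation-preserving homeomorphisms.

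The result $B$ is connected and has at least three sheets along each $C_i$. Also $H_1(B)\cong M\oplus\mathbb Z^r$, with $M$ generated by the $C_i$. Send $C_i$ to a loop representing $h_i$ in a $K(H,1)$. The boundary of each surface becomes null-homologous, so the map extends over $B$ if the genera are large enough.

## 5. A direct proof of Lemma 3

Following the strategy of Wise's omnipotence theorem [Wi], we prescribe the degrees of the elevations of the roots. Lemma 5 makes this quick.

**Regular closures.** Given a finite cover of $\Gamma$ of constant degree, identify all its vertex fibres with one set $\Omega$. The edges give permutations $\sigma_e$ of $\Omega$, which generate a finite group $Q$. The *regular closure* is the cover with vertices $(v,q)$, $q\in Q$, in which the lifts of an edge $e$ from $v$ to $v'$ run from $(v,q)$ to $(v',\sigma_eq)$.

The maps $(v,q)\mapsto(v,q\omega)$, for $\omega\in\Omega$, show that it trivialises the given cover. All elevations of a loop to it have the same degree, namely the least common multiple of the degrees in the given cover.

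**Target degrees.** Write each $c\in L$ as $r(c)^{\pm k_c}$, where $r(c)$ is its root and $k_c\geq1$. Form a graph with these roots as vertices and an edge joining $r(c)$ to $r(\bar c)$ for each annulus. By Lemma 1 it is a forest. So we can choose positive integers $n_r$ such that, for all $c$,
$$n_{r(c)}/k_c=n_{r(\bar c)}/k_{\bar c}\in\mathbb Z. \tag{2}$$

**Construction.** Enlarge $\hat\Gamma$ by the covers given by (H) for all these roots. Add copies of components of $\Gamma$ to make the degree constant, and let $\Lambda$ be the regular closure. Then $\Lambda$ trivialises $\hat\Gamma$. The elevations of a root $r$ to $\Lambda$ are embedded and have a common degree $d_r$. Elevations of different roots have different images, by uniqueness of roots.

Let $\mathcal C$ be the set of all these images. Take a prime $p\ge|\mathcal C|$ and put $K=p\prod_rd_r$.

Fix a root $r$, and let $C\in\mathcal C$ be the image of one of its elevations. In the cover $\Lambda_C$ of Lemma 5, choose two lifts $e^1,e^2$ of an edge of $C$. Let $\beta$ be the 1-cochain equal to $1$ on $e^1$, to $-1$ on $e^2$, and to $0$ elsewhere. The preimage of any other member of $\mathcal C$ is a single circle that crosses $e^1$ and $e^2$ equally, so $\beta$ evaluates to zero on it. On the lifts of $C$, it takes the value $\pm1$ twice and is otherwise zero.

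Let $\Theta_r\to\Lambda_C$ be the cyclic cover of degree $Kn_r/d_r$ defined by $\beta$. Regard $\Theta_r$ as a cover of $\Gamma$. The elevations of a root $r'\ne r$ have degree $pd_{r'}$, which divides $K$. Those of $r$ have degree $d_r$, $pd_r$ or $Kn_r$, and the last value occurs.

Let $\Gamma'$ be the regular closure of $\Lambda\sqcup\bigsqcup_r\Theta_r$. It maps to $\Lambda$, so it trivialises $\hat\Gamma$. Every elevation of a root $r$ to $\Gamma'$ has degree $Kn_r$, so every elevation of $c\in L$ has degree $Kn_{r(c)}/k_c$. By (2), this degree is the same for $c$ and $\bar c$.

Since $\Gamma'$ has constant degree over $\Gamma$, the loops $c$ and $\bar c$ also have equally many elevations. Match them, attach annuli, and take a component. ∎
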